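\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dto}{\rightarrow_{\deg}}
\newcommand{\cell}[1]{$\begin{array}{@{}l@{}}#1\end{array}$}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Grunewald-O'Halloran conjecture by conjugation]
{The Grunewald-O'Halloran conjecture \\ in rank $\ge 1$ and in dimension $\le 7$,
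by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B30; Secondary 17B40}
\keywords{Nilpotent Lie algebras, Grunewald-O'Halloran conjecture,
degenerations, derivations.}

\begin{abstract}
According to a conjecture of Grunewald and O'Halloran, each complex nilpotent Lie
algebra lies in the boundary of the orbit of some other Lie algebra.
Herrera-Granada and Tirao established this for algebras with a nonzero semisimple
derivation and for algebras of dimension at most 7. We give a short proof of both
theorems by conjugating derivations of an ideal of codimension 1. The first follows
from one commutator identity. In the second, the degeneration matrices and their
verification are replaced by four lists of six integers.
\end{abstract}

\maketitle

\section{Introduction}

A Lie algebra $\g$ degenerates to $\g'$ when the structure constants of $\g'$ are a
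limit of structure constants of $\g$, taken in varying bases. It is difficult to
decide which degenerations exist, and complete answers are available only in small
dimensions (see \cite{BSt,GO1,Se,B}).

Two conjectures concern the position of the nilpotent algebras in the variety $\LL_n$
of complex Lie algebras of dimension $n$. Vergne's conjecture predicts that none of
them has an open orbit. The conjecture of Grunewald and O'Halloran \cite{GO2}, which
implies it, predicts that each of them is a degeneration of an algebra not isomorphic
to it. In both it is understood that $n\ge 2$, since $\LL_1$ is a point. A recent
account is in \cite[Section 2]{BBR}.

Carles \cite{C} proved Vergne's conjecture for nilpotent algebras of rank $\ge 1$,
that is, for those with a nonzero semisimple derivation. Grunewald and O'Halloran
\cite{GO2} showed how to deform a Lie algebra using a derivation of an ideal of
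codimension 1. Herrera-Granada and Tirao \cite{HT1} turned some of these deformations
into degenerations, by writing down a family of changes of basis $g_t$ and checking it
against the brackets. The same method was later applied to filiform algebras of
dimension 8 in \cite{HT2} and to most of those of dimension 9 in \cite{HMV}.

We give simpler proofs of the two theorems of \cite{HT1}. The main one is the
following.

\begin{thm}\label{thm:1}
Let $\n$ be a complex nilpotent Lie algebra of dimension at least $2$ which admits a
nonzero semisimple derivation. Then some Lie algebra not isomorphic to $\n$
degenerates to $\n$.
\end{thm}

We write $\n$ as the semidirect product of an ideal $\h$ by a derivation $A$, and we
find a derivation $B$ of $\h$ with $[B,A]=A$. Then $e^{-sA}Be^{sA}=B+sA$, so that $A$
is a limit of multiples of conjugates of $B$. This is already the degeneration. There
is no need to decompose $\h$ into eigenspaces, to construct a cocycle, or to compare
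brackets. The identity also settles a case which the argument of \cite{HT1} does not
reach, the sum of $\C$ and a characteristically nilpotent algebra
(Remark \ref{rem:case}).

A nilpotent algebra of rank $0$ is called characteristically nilpotent. Those of
dimension at most 7 are known \cite{M}: they form a one-parameter family and seven
further algebras. In \cite{HT1} each is treated with its own $7\times 7$ matrix of
rational functions of $t$. We observe instead that in each of them an ideal $\h$ has a
grading for which $A$ raises degrees. This can be seen from the multiplication table,
and it forces the same conjugacy.

\begin{thm}\label{thm:2}
Let $\n$ be a complex nilpotent Lie algebra with $2\le\dim\n\le 7$. Then some Lie
algebra not isomorphic to $\n$ degenerates to $\n$.
\end{thm}

Several ingredients are borrowed. The line of derivations $A+tB$ used below is the
linear deformation of \cite{GO2}, and the ideal in the proof of Theorem \ref{thm:1} is
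chosen as in \cite{HT1}. Obtaining nilpotent elements as limits of rescaled semisimple
ones is a familiar device in the study of adjoint orbits \cite{BK}. The conjugacy in
Proposition \ref{prop:graded} is a variant of the standard fact that, in a Borel
subalgebra, a regular semisimple element is conjugate to all its translates by the
nilradical \cite[Section 3.1]{CG}. A related triangular recursion for the entries of
$g_t$ appears in \cite{HMV}, where the remaining bracket relations are handled by
computer.

Throughout, Lie algebras are complex and finite dimensional.

\section{Semidirect products and degenerations}

The group $GL_n(\C)$ acts on the variety $\LL_n$ of Lie brackets on $\C^n$, and its
orbits are the isomorphism classes. We write $\g\dto\g'$, and say that $\g$
degenerates to $\g'$, if $\g'$ belongs to the Zariski closure of the orbit of $\g$.
This holds in particular if $\g'$ is a limit of brackets isomorphic to $\g$.

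\subsection{Construction of semidirect products}

Given a Lie algebra $\h$ and $B\in\Der(\h)$, let $\h\rtimes B$ be the Lie algebra
$\h\oplus\C X$ in which $\h$ is an ideal and $[X,y]=By$ for $y\in\h$. Its bracket
depends continuously on $B$. Its isomorphism class does not change if $B$ is
multiplied by a nonzero scalar (rescale $X$) or conjugated by an automorphism of $\h$
(apply the automorphism to $\h$). Hence, for $A,B\in\Der(\h)$,
\begin{equation}\label{eqn:limit}
 \text{if $B+sA$ is $\Aut(\h)$-conjugate to $B$ for all $s\in\C$, then
 $\h\rtimes B\dto\h\rtimes A$.}
\end{equation}
Indeed, for $t\neq0$ we have
$\h\rtimes(A+tB)\simeq\h\rtimes(B+t^{-1}A)\simeq\h\rtimes B$, and we let $t\to0$.

We shall also use the classical theorem of Schenkman and Jacobson \cite{J1} that
\emph{a nonzero nilpotent Lie algebra $\h$ has an outer derivation}. We recall why.
Let $f\ne0$ be a linear form on $\h$ vanishing on $[\h,\h]$, and let $\kk$ be the
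centralizer of $\ker f$. The maps $y\mapsto f(y)z$, with $z\in\kk$, are derivations and
form a space of dimension $\dim\kk$. The inner ones among them lie in $\ad\kk$, which
has smaller dimension because $\kk$ contains the center $Z(\h)\ne0$.

\subsection{Degenerations from a commutator}

\begin{proposition}\label{prop:commutator}
If $A,B\in\Der(\h)$ satisfy $[B,A]=A$, then $\h\rtimes B\dto\h\rtimes A$.
\end{proposition}

\begin{proof}
The map $e^{sA}$ is an automorphism of $\h$, and
\[
 e^{-sA}Be^{sA}=B-s[A,B]+\tfrac{s^2}{2}[A,[A,B]]-\dots=B+sA .
\]
Now apply \eqref{eqn:limit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $D\neq0$ be a semisimple derivation of $\n$. Any complement of $[\n,\n]$ generates
$\n$ \cite[p.~29]{J2}, so the proper subalgebra $\ker D$ contains no such complement.
Therefore $D$ has an eigenvector $X\notin[\n,\n]$ with nonzero eigenvalue, and we scale
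$D$ so that $DX=X$. By semisimplicity, $\C X$ has a $D$-invariant complement $\h$
containing $[\n,\n]$. Put $A=\ad X|_\h$ and $B=D|_\h$. Then $\n=\h\rtimes A$, and
$[B,A]=A$ because $[D,\ad X]=\ad DX=\ad X$.

If $B\ne0$, then $B$ has a nonzero eigenvalue and $\h\rtimes B$ is not nilpotent. It
degenerates to $\n$ by Proposition \ref{prop:commutator}.

If $B=0$, then $A=[B,A]=0$, and the proposition gives $\h\rtimes E\dto\n$ for
\emph{every} $E\in\Der(\h)$. As $\h\neq0$, we may take $E$ outer. Then the center of
$\h\rtimes E$ is contained in $Z(\h)$, while the center of $\n$ is $Z(\h)\oplus\C X$.
Thus $\h\rtimes E\not\simeq\n$.
\end{proof}

\begin{remark}\label{rem:case}
The argument of \cite{HT1} requires $D|_\h\ne0$. This cannot be arranged when
$\n=\cc\oplus\C$ with $\cc$ characteristically nilpotent, although such an $\n$ has
rank $\geq1$. To see this, note that $Z(\cc)\subseteq[\cc,\cc]$, since $\cc$ has no
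abelian direct factor. So any $D\in\Der(\n)$ preserves $[\n,\n]=[\cc,\cc]$ and
$[\n,\n]+Z(\n)=[\cc,\cc]\oplus\C$. On $[\cc,\cc]$ and on
$\n/([\cc,\cc]\oplus\C)$ it acts as the nilpotent derivation $pD|_\cc$ of $\cc$, where
$p:\n\to\cc$ is the projection. Hence $D$ has at most one nonzero eigenvalue, counted
with multiplicity, and $B=0$ in the proof above. The remark is not used in what
follows.
\end{remark}

\section{The conjecture up to dimension 7}

For characteristically nilpotent algebras we use a graded form of
Proposition \ref{prop:commutator}.

\begin{proposition}\label{prop:graded}
Let $\h=\bigoplus_{i\in\Z}\h_i$ be a graded Lie algebra, and let $B$ be the derivation
which multiplies $\h_i$ by $i$. Put $\h_{>i}=\bigoplus_{j>i}\h_j$. If $A\in\Der(\h)$
satisfies $A\h_i\subseteq\h_{>i}$ for all $i$, then $\h\rtimes B\dto\h\rtimes A$.
\end{proposition}

\begin{proof}
Let $T=B+sA$. The operator $T-i$ maps $\h_i$ into $\h_{>i}$, and on $\h_{>i}$ it is
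triangular with nonzero diagonal, hence invertible. So for each $y\in\h_i$ there is a
unique $\varphi(y)\in y+\h_{>i}$ with $T\varphi(y)=i\varphi(y)$. This defines a
unipotent linear map $\varphi$ with $T=\varphi B\varphi^{-1}$.

For $y\in\h_i$ and $z\in\h_j$, the element $[\varphi(y),\varphi(z)]$ lies in
$[y,z]+\h_{>i+j}$, and the derivation $T$ multiplies it by $i+j$. By uniqueness it
equals $\varphi([y,z])$. Thus $\varphi\in\Aut(\h)$, and \eqref{eqn:limit} applies.
\end{proof}

As in \cite{HT1}, we rely on the classification (\cite{M}; see also
\cite[Section 1]{F}). There are no characteristically nilpotent Lie algebras of
dimension less than 7, and therefore no decomposable ones of dimension 7. The
indecomposable ones of dimension 7 are the family $\g_{7,0.4(\lambda)}$ and the seven
algebras $\g_{7,0.k}$ with $k=1,2,3,5,6,7,8$. We take their brackets from
\cite[Section 3]{B}, where the basis of $\g_{7,0.7}$ differs from that of \cite{M}.

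\begin{proof}[Proof of Theorem \ref{thm:2}]
By Theorem \ref{thm:1}, only the algebras just listed remain. Each has a basis
$e_1,\dots,e_7$. We let $X$ be $e_1$ or $e_2$, we let $\h$ be the ideal spanned by the
other six vectors, and we put $A=\ad X|_\h$. It is enough to assign positive integer
degrees to these six vectors so that the bracket of $\h$ adds degrees and $A$ raises
them. Then Proposition \ref{prop:graded} shows that $\h\rtimes B$, which is not
nilpotent, degenerates to the given algebra $\h\rtimes A$.

Consider first $\g_{7,0.4(\lambda)}$, with $X=e_1$. The brackets of $\h$ are
\[
 [e_2,e_3]=e_5,\qquad [e_2,e_4]=e_7,\qquad [e_2,e_5]=e_6,\qquad [e_3,e_5]=e_7,
\]
and $A$ is given by
\[
 e_2\mapsto e_3,\qquad e_3\mapsto e_4,\qquad e_4\mapsto e_6+\lambda e_7,\qquad
 e_5\mapsto e_7,\qquad e_6\mapsto e_7,\qquad e_7\mapsto 0 .
\]
Give $e_2,\dots,e_7$ the degrees $2,3,6,5,7,8$. The four brackets add degrees, since
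$2+3=5$, $2+6=8$, $2+5=7$ and $3+5=8$. The map $A$ raises them, since $2<3<6<7<8$ and
$5<8$. In particular, a single solvable algebra degenerates to the whole family.

The table treats the other seven algebras. The degrees are listed in the order of the
basis of $\h$. Brackets and values of $A$ that are not shown are zero, so the last two
columns contain the full multiplication table. In every row the bracket adds degrees
and $A$ raises them.
\end{proof}

\begin{center}
\scriptsize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|c|c|c|l|l|}\hline
$\g$ & $X$ & degrees & brackets of $\h$ & $A=\ad X|_\h$\\ \hline
$\g_{7,0.1}$ & $e_2$ & $1,3,4,5,6,7$ &
\cell{{[e_1,e_i]}=e_{i+1}\ \ (3\le i\le6),\\ {[e_3,e_4]}=-e_7} &
\cell{e_1\mapsto-e_3,\ \ e_3\mapsto e_6,\\ e_4\mapsto e_7,\ \ e_5\mapsto e_7}\\ \hline
$\g_{7,0.2}$ & $e_2$ & $1,3,4,5,6,7$ &
\cell{{[e_1,e_i]}=e_{i+1}\ \ (3\le i\le6)} &
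\cell{e_1\mapsto-e_3,\ \ e_3\mapsto e_5+e_7,\\ e_4\mapsto e_6,\ \ e_5\mapsto e_7}\\ \hline
$\g_{7,0.3}$ & $e_2$ & $1,3,4,5,6,7$ &
\cell{{[e_1,e_i]}=e_{i+1}\ \ (3\le i\le6)} &
\cell{e_1\mapsto-e_3,\ \ e_3\mapsto e_6+e_7,\\ e_4\mapsto e_7}\\ \hline
$\g_{7,0.5}$ & $e_1$ & $2,3,6,5,7,8$ &
\cell{{[e_2,e_3]}=e_5,\ \ [e_2,e_5]=e_6,\\ {[e_3,e_5]}=e_7} &
\cell{e_2\mapsto e_3,\ \ e_3\mapsto e_4,\\ e_4\mapsto e_6+e_7,\ \ e_6\mapsto e_7}\\ \hline
$\g_{7,0.6}$ & $e_1$ & $2,3,4,5,6,7$ &
\cell{{[e_2,e_3]}=e_5,\ \ [e_2,e_4]=e_6,\\ {[e_2,e_5]}=e_7,\ \ [e_3,e_4]=e_7} &
\cell{e_2\mapsto e_3,\ \ e_3\mapsto e_4,\ \ e_4\mapsto e_7,\\
      e_5\mapsto e_6,\ \ e_6\mapsto e_7}\\ \hline
$\g_{7,0.7}$ & $e_2$ & $1,3,4,5,6,7$ &
\cell{{[e_1,e_3]}=e_4,\ \ [e_1,e_4]=e_5,\\ {[e_1,e_6]}=e_7,\ \ [e_3,e_4]=-e_7} &
\cell{e_1\mapsto-e_3,\ \ e_3\mapsto e_5+e_6,\\ e_4\mapsto e_7,\ \ e_5\mapsto e_7}\\ \hline
$\g_{7,0.8}$ & $e_1$ & $2,3,3,4,5,7$ &
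\cell{{[e_2,e_3]}=e_6,\ \ [e_2,e_4]=e_6,\\ {[e_2,e_6]}=e_7,\ \ [e_4,e_5]=-e_7} &
\cell{e_2\mapsto e_4,\ \ e_3\mapsto e_7,\\ e_4\mapsto e_5,\ \ e_5\mapsto e_6}\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{HMV}

\bibitem[BBR]{BBR} Bagarello, F., Bavuma, Y.\ and Russo, F.G.,
\emph{Some consequences of the Grunewald-O'Halloran conjecture for pseudoquonic
operators}, arXiv:2601.13736.

\bibitem[BK]{BK} Borho, W.\ and Kraft, H.,
\emph{\"Uber Bahnen und deren Deformationen bei linearen Aktionen reduktiver Gruppen},
Comment.\ Math.\ Helv.\ 54 (1979), 61--104.

\bibitem[B]{B} Burde, D.,
\emph{Degenerations of 7-dimensional nilpotent Lie algebras},
Comm.\ Algebra 33 (2005), 1259--1277; arXiv:math/0409275.

\bibitem[BSt]{BSt} Burde, D.\ and Steinhoff, C.,
\emph{Classification of orbit closures of 4-dimensional complex Lie algebras},
J.\ Algebra 214 (1999), 729--739.

\bibitem[C]{C} Carles, R.,
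\emph{Sur la structure des alg\`ebres de Lie rigides},
Ann.\ Inst.\ Fourier 34 (1984), no.\ 3, 65--82.

\bibitem[CG]{CG} Chriss, N.\ and Ginzburg, V.,
\emph{Representation theory and complex geometry}, Birkh\"auser, Boston (1997).

\bibitem[F]{F} Fern\'andez-Culma, E.A.,
\emph{Classification of 7-dimensional Einstein nilradicals}, arXiv:1105.4489.

\bibitem[GO1]{GO1} Grunewald, F.\ and O'Halloran, J.,
\emph{Varieties of nilpotent Lie algebras of dimension less than six},
J.\ Algebra 112 (1988), 315--325.

\bibitem[GO2]{GO2} Grunewald, F.\ and O'Halloran, J.,
\emph{Deformations of Lie algebras}, J.\ Algebra 162 (1993), 210--224.

\bibitem[HMV]{HMV} Herrera-Granada, J.F., Marquez, O.\ and Vera, S.,
\emph{Degenerations to filiform Lie algebras of dimension 9}, arXiv:2009.13054.

\bibitem[HT1]{HT1} Herrera-Granada, J.F.\ and Tirao, P.,
\emph{The Grunewald-O'Halloran conjecture for nilpotent Lie algebras of rank $\ge1$},
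arXiv:1306.1541, version dated October 31, 2013.

\bibitem[HT2]{HT2} Herrera-Granada, J.F.\ and Tirao, P.,
\emph{Filiform Lie algebras of dimension 8 as degenerations}, arXiv:1308.4580.

\bibitem[J1]{J1} Jacobson, N.,
\emph{A note on automorphisms and derivations of Lie algebras},
Proc.\ Amer.\ Math.\ Soc.\ 6 (1955), 281--283.

\bibitem[J2]{J2} Jacobson, N., \emph{Lie algebras}, Dover, New York (1979).

\bibitem[M]{M} Magnin, L.,
\emph{Determination of 7-dimensional indecomposable nilpotent complex Lie algebras by
adjoining a derivation to 6-dimensional Lie algebras},
Algebr.\ Represent.\ Theory 13 (2010), 723--753.

\bibitem[Se]{Se} Seeley, C.,
\emph{Degenerations of 6-dimensional nilpotent Lie algebras over $\C$},
Comm.\ Algebra 18 (1990), 3493--3505.

\end{thebibliography}
\end{document}
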